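\documentclass{amsart}
\usepackage{amssymb}
\title[LLN for stationary random matrices]{A law of large numbers for random matrices with stationary entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsubsection]{Lemma}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We study hermitian matrices filled from an arbitrary stationary random field of finite variance. Almost surely, the empirical distribution of eigenvalues is asymptotic to that of the Gaussian matrix with the same conditional mean and covariance given the Pinsker $\sigma$-field. The conditional mean vanishes if and only if the empirical distribution converges and continues to do so under every zero-entropy change of signs. For nonstationary entries we show that the range of dependence may grow like $o(\sqrt N)$, and that this is optimal.
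\end{abstract}
\maketitle

\section{Introduction}
Wigner's law of large numbers for eigenvalues does not depend on the distribution of the independent entries. It is natural to ask how much dependence this universality tolerates. Correlated Gaussian entries were treated by Khorunzhy and Pastur \cite{KP}. Anderson and Zeitouni \cite{AZ} allowed non-Gaussian entries having all moments and a fixed finite range of dependence. They proved convergence in probability to a measure described by what they call \emph{color equations}.

Closest to this paper is the work of Banna, Merlev\`ede and Peligrad \cite{BMP}. They proved almost sure equivalence with a Gaussian matrix for real entries in two situations: a fixed range of dependence with a Lindeberg condition, and a square-integrable stationary field which is a function of an i.i.d.\ field. In the second situation C.~and M.~Peligrad \cite{PP} found the limit in terms of the spectral density, assumed symmetric; see also \cite{CHS}. Fields with independent rows are treated in \cite{MP}. Martingale difference fields, under a tail condition on the variance, are treated in \cite{MPP}. Finer information, such as local laws or the location of the spectrum, is available under quantitative hypotheses on the dependence; see \cite{EKS,BvH,BDM}. We do not consider such questions.

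Here we remove all hypotheses on the dependence of a stationary field. The only obstruction to Gaussian behavior turns out to be the Pinsker $\sigma$-field $\Pi$, the zero-entropy part of the field. Conditionally on $\Pi$, only the first two moments matter (Theorem~\ref{thm:gauss}). If the conditional mean vanishes, the eigenvalue distribution converges almost surely. If it does not, a zero-entropy change of signs destroys convergence (Theorem~\ref{thm:lln}). Under a mild ergodicity condition the limit solves the color equations (Theorem~\ref{thm:limit}). The same comparison argument gives the optimal range of dependence in the nonstationary setting of \cite{AZ} (Theorem~\ref{thm:range}).

Two examples show what the results say. Fill a matrix with the centered spins of a translation-invariant extremal Gibbs state on $\ZZ^2$, or with any centered, square-integrable stationary field having trivial tail. Then the law of large numbers holds, and the limit is determined by the spectral density. No mixing rate and no representation by independent variables is needed. On the other hand, there is a stationary ergodic field of pairwise independent fair signs for which the eigenvalue distribution has no limit.

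The method combines Lindeberg's replacement, as used for matrices in \cite{Cha,BMP,MPP}, with entropy. The new ingredient is Proposition~\ref{prop:entropy}. It says that revealing the past of a large block hardly changes its covariance, \emph{in trace norm}, once $\Pi$ is known.

Section~\ref{sec:main} states the results, and Section~\ref{sec:color} discusses the color equations. Section~\ref{sec:compare} contains the comparison argument and the proof of Theorem~\ref{thm:range}. Theorem~\ref{thm:gauss} is proved in Section~\ref{sec:entropy}. Section~\ref{sec:trees} supplies an ergodic theorem, which is used in Section~\ref{sec:limit} to prove convergence and identify the limit. Section~\ref{sec:converse} proves the converse.

\section{Formulation of the main results}\label{sec:main}

\subsection{Gaussian equivalents}
Let $\cH_N$ be the real Euclidean space of $N$-by-$N$ hermitian matrices, with $\norm M^2=\trace M^2$. Let $L(M)$ be the empirical distribution of the eigenvalues of $M/\sqrt N$. Let $X$ be a square-integrable random element of $\cH_N$ and $\cG$ a $\sigma$-field. We write $\nu(X|\cG)$ for the mean of $L(\Gamma)$, where $\Gamma$ is Gaussian in $\cH_N$ with mean $\E(X|\cG)$ and covariance $\Cov(X|\cG)$. This is a $\cG$-measurable random probability measure. We write $\nu(X)$ when $\cG$ is trivial.

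Covariances are always operators on real Euclidean spaces, and $\norm\cdot_1$ applied to such an operator is the trace norm. We denote the L\'evy distance by $\dist$.

\subsection{Stationary fields}
\subsubsection{Systems}
A \emph{system} is a standard probability space $\Omega$ with a measure-preserving action $(T^u)_{u\in\ZZ^2}$. A \emph{field} on it is a family $X_u=X_0\circ T^u$. Every strictly stationary field has this form. An \emph{extension} of $\Omega$ is a system mapping equivariantly onto $\Omega$ and preserving measure. Put $X_S=(X_u)_{u\in S}$ and $Q_n=\{1,\dots,n\}^2$.

For a complex field $X$, let $X^{(N)}\in\cH_N$ have entries $X_{(i,j)}$ for $i<j$, and $\Re X_{(i,i)}$ on the diagonal.

\subsubsection{The Pinsker $\sigma$-field}
The entropy of a finite-valued field $Z$ is
$$h(Z)=\lim_{n\to\infty}n^{-2}H(Z_{Q_n}),$$
where $H$ is Shannon entropy. The events $E$ for which the field $\one_E\circ T^u$ has entropy zero form an invariant $\sigma$-field $\Pi$, the \emph{Pinsker $\sigma$-field}. A finite-valued field is $\Pi$-measurable exactly when its entropy is zero. See \cite{Conze,GTW}.

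\subsection{The measure $\mu_s$}\label{sub:mu}
As in \cite{AZ}, color space is $\cC=[0,1]\times S^1$ with its uniform probability measure $P$. A \emph{kernel} will be any nonnegative symmetric $s\in L^1(\cC\times\cC)$. For $\Im z>0$ the color equations are
\begin{equation}\label{eq:color}
\frac1{m(c)}=z-\int s(c,c')m(c')P(dc'),\qquad \int\frac{\mu_s(dx)}{z-x}=\int m\,dP,
\end{equation}
with $m$ bounded and $\Im m<0$. They determine a probability measure $\mu_s$ (Proposition~\ref{prop:color}).

A field $X$ has \emph{spectral density} $f\in L^1(S^1\times S^1)$ if
$$\E X_{(a,b)}\overline X_0=\iint f(\xi,\zeta)\xi^{-a}\zeta^{b}\,d\xi\,d\zeta,$$
the integrals being with respect to Haar probability measure. The associated kernel is
\begin{equation}\label{eq:kernel}
s((x,\xi),(y,\zeta))=f(\xi,\zeta)\one_{x<y}+f(\zeta,\xi)\one_{x>y}.
\end{equation}

In the next three theorems, $X$ is any complex field with $\E|X_0|^2<\infty$, on any system.

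\begin{Theorem}\label{thm:gauss}
Let $w^{(N)}$ be deterministic symmetric matrices with entries in $[-1,1]$, and let $\hat X^{(N)}$ be the entrywise product of $w^{(N)}$ and $X^{(N)}$. Then
$$\dist\big(L(\hat X^{(N)}),\nu(\hat X^{(N)}|\Pi)\big)\to0\quad\mbox{almost surely}.$$
\end{Theorem}

A \emph{mask} is a $\{\pm1\}$-valued field $\sigma$ of entropy zero, defined on some extension of the system. It may depend on $X$, and $\sigma\equiv1$ is allowed. Put $(\sigma X)_u=\sigma_uX_u$.

\begin{Theorem}\label{thm:lln}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\E(X_0|\Pi)=0$.
\item[(b)] For every mask $\sigma$, almost surely $L((\sigma X)^{(N)})$ converges weakly to a probability measure, which may be random.
\item[(c)] For every mask $\sigma$, the random measures $L((\sigma X)^{(N)})$ converge in law.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:limit}
If $\E(X_0|\Pi)=0$, then $X$ has a spectral density $f$. Assume further one of the following:
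\begin{enumerate}
\item[(I)] each of $T^{(1,0)}$ and $T^{(0,1)}$ is ergodic on $\Pi$;
\item[(II)] $\E(X_u\overline X_0|\Pi)$ and $\E(X_uX_0|\Pi)$ are nonrandom for all $u$.
\end{enumerate}
Then $L(X^{(N)})\to\mu_s$ weakly almost surely, with $s$ given by \eqref{eq:kernel}. In particular this holds for every centered field when $\Pi$ is trivial.
\end{Theorem}

The last theorem does not assume stationarity. A random hermitian matrix is \emph{$K$-dependent} if the entries indexed by two subsets of $\{(i,j):i\le j\}$ are independent whenever the subsets are at $\ell^\infty$-distance greater than $K$.

\begin{Theorem}\label{thm:range}
Let $X^{(N)}\in\cH_N$ be $K_N$-dependent, where $1\le K_N=o(\sqrt N)$. Assume that $\sup_NN^{-2}\E\norm{X^{(N)}}^2<\infty$ and that
\begin{equation}\label{eq:lind}
N^{-2}\sum_{i,j}\E|X^{(N)}_{ij}|^2\one\{|X_{ij}^{(N)}|>\tau\sqrt N/K_N\}\to0\quad\mbox{for all }\tau>0.
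\end{equation}
Then $\dist(L(X^{(N)}),\nu(X^{(N)}))\to0$ almost surely.

For every $c>0$, this conclusion fails for some $\lceil c\sqrt N\rceil$-dependent matrices whose entries on and above the diagonal are centered, uncorrelated and bounded by $1$.
\end{Theorem}

\subsection{Remarks}
(i) Condition \eqref{eq:lind} is automatic if the $|X_{ij}^{(N)}|^2$ are uniformly integrable. For constant $K_N$ and real centered entries, Theorem~\ref{thm:range} is the result of \cite{BMP}. Our proof refines their blocking. For sums of independent matrices see also \cite{BvH}.

(ii) Functions of i.i.d.\ fields have trivial $\Pi$. So Theorem~\ref{thm:limit} contains the stationary limit theorems for symmetric matrices quoted above from \cite{BMP,PP}, and it needs no symmetry of $f$. It also covers all fields with trivial tail. Indeed, for a finite-valued field $\Pi$ lies in the tail $\sigma$-field \cite{Conze}, and Lemma~\ref{lem:ext} passes triviality to general fields. The class with trivial $\Pi$ is strictly larger than that of \cite{BMP}, even among Markov random fields \cite{Hof}.

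(iii) If $w^{(N)}$ is the indicator of an off-diagonal block and its transpose, Theorem~\ref{thm:gauss} applies to singular values of rectangular matrices.

(iv) Theorem~\ref{thm:lln} is reminiscent of the Kamae--Weiss characterization of selection rules preserving normality \cite{Kam}. In the absence of (I) and (II), we obtain the limit only as a limit of measures with explicit moments. We give no closed equation for it.

\section{The color equations}\label{sec:color}
A qualitative form of the following continuity statement is in \cite{PP}.

\begin{Proposition}\label{prop:color}
For every kernel $s$ and $\eta=\Im z>0$, the first equation of \eqref{eq:color} has a unique bounded solution with $\Im m<0$. The second defines a probability measure $\mu_s$. Solutions for two kernels satisfy
\begin{equation}\label{eq:stab}
\norm{m_1-m_2}_{L^1}\le\eta^{-3}\norm{s_1-s_2}_{L^1}.
\end{equation}
\end{Proposition}
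\proof Let $S_1,S_2,U$ be the integral operators with kernels $s_1,s_2,\min(s_1,s_2)$. Put $w_i=-\Im m_i$, $v=\sqrt{w_1w_2}$ and $\delta=|m_1-m_2|$. Taking imaginary parts in the equation gives $|m_i|\le1/\eta$ and
$$a_i:=w_i/|m_i|^2=\eta+S_iw_i\in L^1.$$
By Cauchy--Schwarz, $Uv\le\sqrt{(a_1-\eta)(a_2-\eta)}\le\sqrt{a_1a_2}-\eta$. From the identity $m_1-m_2=m_1m_2(S_1m_1-S_2m_2)$ we get
$$\delta\sqrt{a_1a_2}=\frac{\delta v}{|m_1m_2|}\le v\,U\delta+\eta^{-2}\int|s_1-s_2|(\cdot,c')P(dc').$$
Integrate and use the symmetry of $U$. This gives $\eta\int\delta\le\eta^{-2}\norm{s_1-s_2}_{L^1}$, which proves \eqref{eq:stab} and uniqueness.

For bounded $s$, a solution exists and $\int m\,dP$ is the Stieltjes transform of a probability measure \cite[Thm.~2.1]{AEK}. Expansion at infinity shows that its second moment is $\norm s_{L^1}$. For general $s$, the solutions for $\min(s,n)$ are bounded by $1/\eta$ and are Cauchy in $L^1$ by \eqref{eq:stab}. Their limit solves the equation, and the corresponding measures are tight. \qed

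\subsection{The theorem of Anderson and Zeitouni}\label{sub:AZ}
We use \cite[Thm.~2.5]{AZ} for Gaussian matrices only. It reads as follows. Let
$$s=\sum_{|a|,|b|\le K}s_{ab}(x,y)\xi^a\zeta^b$$
be a nonzero kernel whose coefficients are constant on products of intervals of a finite partition of $[0,1]$. Let $X^{(N)}$ be $K$-dependent, with centered entries having uniformly bounded moments of each order. Suppose that
$$\E X^{(N)}_{ij}\overline{X^{(N)}_{k\ell}}=s_{i-k,\ell-j}(i/N,j/N)$$
whenever $\min(j-i,\ell-k)>K$ and all four indices are farther than $K$ from $N$ times every endpoint of the partition. Then $L(X^{(N)})\to\mu_s$ in probability.

The measure of \cite{AZ} agrees with ours. Their equations provide a solution of \eqref{eq:color} with $|m|\le2/t$ at $z=it$ for large $t$, and there such a solution is unique by contraction.

The hypotheses just listed pass to the Gaussian matrix with the same covariance. So Theorem~\ref{thm:range} applies to the whole model of \cite{AZ}, and gives almost sure convergence to $\mu_s$.

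\section{The comparison argument}\label{sec:compare}

\subsection{Notation and first estimates}
Fix $z$ with $\Im z>0$. Constants $C$ depend only on $z$. Put
$$F(M)=N^{-1}\trace(z-M/\sqrt N)^{-1}.$$
Let $g(X|\cG)$ be the Stieltjes transform of $\nu(X|\cG)$ at $z$, and put $\Delta(X|\cG)=|F(X)-g(X|\cG)|$. Differentiation of the resolvent gives, for $M,D\in\cH_N$,
\begin{equation}\label{eq:der}
\begin{gathered}
|F'(M)[D]|\le CN^{-3/2}(\rank D)^{1/2}\norm D,\\
|F''(M)[D,D]|\le CN^{-2}\norm D^2,\qquad |F'''(M)[D,D,D]|\le CN^{-5/2}\norm D^3.
\end{gathered}
\end{equation}

The second moment of $\nu(X|\cG)$ is $N^{-2}\E(\norm X^2|\cG)$. In all our applications this is almost surely bounded in $N$, by hypothesis or by the ergodic theorem. Hence, to prove that the L\'evy distance tends to zero, it suffices to prove that $\Delta\to0$ almost surely for each $z$.

\begin{Lemma}\label{lem:lip}
For jointly distributed $X,X'$ we have $|F(X)-F(X')|\le CN^{-1}\norm{X-X'}$ and
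$$|g(X|\cG)-g(X'|\cG)|\le CN^{-1}\E(\norm{X-X'}^2|\cG)^{1/2}.$$
\end{Lemma}
\proof The first bound follows from \eqref{eq:der}. Apply it to a Gaussian pair having the conditional mean and covariance of $(X,X')$ to get the second. \qed

\begin{Proposition}\label{prop:replace}
Let $\cG\subset\cF_0\subset\dots\subset\cF_m$ be $\sigma$-fields. Let $X=A+\sum_{k=1}^mD_k$, where $A\in\cH_N$ is $\cG$-measurable and square-integrable, and the $D_k\in\cH_N$ are martingale differences with $\norm{D_k}\le b$ and $\rank D_k\le r$. Put $V_k=\Cov(D_k|\cF_{k-1})$ and $\Sigma_k=\E(V_k|\cG)$. Then
$$F(X)-g(X|\cG)=\sum_kd_k+R,$$
where the $d_k$ are martingale differences and
\begin{gather*}
|d_k|\le Cr^{1/2}bN^{-3/2},\qquad\E|d_k|^2\le CrN^{-3}\E\norm{D_k}^2,\\
|R|\le CN^{-2}\sum_k\norm{V_k-\Sigma_k}_1+CbN^{-5/2}\sum_k\trace(V_k+\Sigma_k).
\end{gather*}
\end{Proposition}
\proof Let $u_k$ be the convolution of $F$ with the centered Gaussian law of covariance $\Sigma_{k+1}+\dots+\Sigma_m$. It is a $\cG$-measurable function satisfying \eqref{eq:der}. Put $S_k=A+D_1+\dots+D_k$. Since $\Cov(X|\cG)=\sum\Sigma_k$, we have $u_0(S_0)=g(X|\cG)$. Also $u_m(S_m)=F(X)$.

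Put $d_k=u_k(S_k)-\E(u_k(S_k)|\cF_{k-1})$. This is the conditionally centered version of $u_k(S_k)-u_k(S_{k-1})$, so \eqref{eq:der} gives the bounds on $d_k$. What remains is
$$R=\sum_k\Big(\E(u_k(S_{k-1}+D_k)|\cF_{k-1})-\int u_k(S_{k-1}+y)\gamma_k(dy)\Big),$$
where $\gamma_k$ is centered Gaussian with covariance $\Sigma_k$.

Expand both terms about $S_{k-1}$. The constant terms cancel and the linear terms vanish. The quadratic terms differ by at most $CN^{-2}\norm{V_k-\Sigma_k}_1$, as one sees by diagonalizing $V_k-\Sigma_k$. For the remainders use $\E(\norm{D_k}^3|\cF_{k-1})\le b\trace V_k$ and
$$\int\norm y^3\gamma_k(dy)\le3(\trace\Sigma_k)^{3/2}\le3b\trace\Sigma_k.\qed$$

\subsection{Proof of Theorem~\ref{thm:range}}
Write $X=X^{(N)}$ and $K=K_N$, which we may take to be an integer. Suppose $\E\norm X^2\le BN^2$. Here $\cG$ is trivial.

\subsubsection{Convergence in mean}
Fix an integer $q\ge2$ and $\tau>0$. Call an index $i$ \emph{bad} if $\lfloor i/K\rfloor$ lies in a chosen residue class modulo $q$. By averaging, we can choose the class so that the entries with a bad index contribute at most $2BN^2/q$ to $\E\norm X^2$.

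The good indices form intervals of length less than $qK$ at mutual distance greater than $K$. For each pair $I\le I'$ of these intervals, keep the entries in $(I\times I')\cup(I'\times I)$. Replace by zero those exceeding $\tau\sqrt N/K$ in modulus, and center the result. This gives independent matrices $D_k$ with
$$\norm{D_k}\le3q\tau\sqrt N,\qquad\rank D_k\le2qK,\qquad\sum_k\E\norm{D_k}^2\le BN^2.$$
By \eqref{eq:lind}, $X'=\E X+\sum D_k$ satisfies $N^{-2}\E\norm{X-X'}^2\le2B/q+o(1)$. In Proposition~\ref{prop:replace} we have $V_k=\Sigma_k$. Together with Lemma~\ref{lem:lip} it gives
$$\E\Delta(X)\le C\big(\sqrt{B/q}+\sqrt{qKB/N}+q\tau B\big)+o(1).$$
Let $N\to\infty$, then $\tau\to0$, then $q\to\infty$. Thus $\E\Delta(X)\to0$.

\subsubsection{Concentration}
Let group $t$ consist of the entries $X_{ij}$ with $i\le j$ and $\lfloor i/K\rfloor=t$. Reveal the groups in order. Setting groups $t$ and $t+1$ to zero is a perturbation of rank at most $4K$, so by interlacing it changes $F$ by at most $CK/N$. The modified value of $F$ has the same conditional expectation before and after group $t$ is revealed, since the groups beyond $t+1$ are independent of those up to $t$.

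So the Doob martingale of $F(X)$ has at most $N/K+1$ increments, each bounded by $CK/N$. Azuma's inequality gives
$$\Pr(|F(X)-\E F(X)|>\epsilon)\le4\exp(-\epsilon^2N/(CK)),$$
which is summable in $N$. This proves the first assertion.

\subsubsection{Optimality}
Put $K=\lceil c\sqrt N\rceil$, $\delta=\min(1,c^2)/2$ and $n=\lfloor\delta N/K\rfloor$. Divide the upper left $nK$-by-$nK$ corner into $K$-by-$K$ blocks. In each block strictly above the diagonal put $xy^T$, where $x,y$ are vectors of independent fair signs, chosen afresh for each block. Reflect, and put zero everywhere else.

The matrix is $K$-dependent, and its entries above the diagonal are uncorrelated. Its rank is at most $n^2\le\delta N/2$, so $L(X)$ has an atom of mass at least $1-\delta/2$ at the origin. But by Wigner's theorem and Lemma~\ref{lem:lip}, $\nu(X)$ tends to the mixture of a point mass at the origin, with weight $1-\delta$, and a semicircle law. So the L\'evy distance does not tend to zero. \qed

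\section{Entropy estimates and proof of Theorem~\ref{thm:gauss}}\label{sec:entropy}

\subsection{Information relative to $\Pi$}
For a finite-valued random variable $\psi$ and a $\sigma$-field $\cA\supset\Pi$, put
$$J(\psi;\cA)=H(\psi|\Pi)-H(\psi|\cA).$$
This conditional mutual information increases with $\cA$. It does not increase when $\psi$ is replaced by a function of $\psi$. Suppose that $\Phi$ is a vector, of norm at most $b$, which depends only on $\psi$ and on $\Pi$-measurable data. Then Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\E\norm{\E(\Phi|\cA)-\E(\Phi|\Pi)}^2\le2b^2J(\psi;\cA).
\end{equation}

Let $Z$ be a finite-valued field. Put $h=h(Z)$ and $h_n=n^{-2}H(Z_{Q_n}|\Pi)$. The \emph{past} of a translate $B$ of $Q_n$ is the union of the squares $B+nv$ with $v\in\ZZ^2$ lexicographically negative. For example, the past of $Q_n$ is $\{i\le0\}\cup\{1\le i\le n,\ j\le0\}$. Let $\cP(B)$ be generated by $\Pi$ and the values of $Z$ on the past of $B$.

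The next three lemmas are known in substance; see \cite{Conze,RW,GTW}. In particular, the near independence of sparse samples used in the second is due to Rudolph and Weiss \cite{RW}. We prove the forms we need.

\begin{Lemma}\label{lem:past}
We have $h_n\ge h$, $h_n\to h$ and $H(Z_{Q_n}|\cP(Q_n))=n^2h$. Hence
$$J(Z_{Q_n};\cP(Q_n))=n^2(h_n-h)=o(n^2).$$
\end{Lemma}
\proof Choose a finite-valued $\Pi$-measurable $\alpha_0$ with $H(Z_{Q_n}|\alpha_0)\le n^2h_n+\epsilon$. Tiling $Q_{tn}$ by translates of $Q_n$ gives
$$H(Z_{Q_{tn}})\le H(\alpha_{Q_{tn}-(1,1)})+t^2(n^2h_n+\epsilon).$$
Since $h(\alpha)=0$, we get $h\le h_n$. Also $h_n\le n^{-2}H(Z_{Q_n})\to h$.

Finally, expand $H(Z_{Q_{tn}}|\Pi)$ by the chain rule, taking the $t^2$ tiles in lexicographic order. The terms are bounded. By martingale convergence, those for tiles far from the boundary are close to $H(Z_{Q_n}|\cP(Q_n))$. Divide by $t^2$ and let $t\to\infty$. \qed

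\begin{Lemma}\label{lem:sparse}
For every finite-valued field $\psi$ and $\delta>0$ there is $r$ such that
$$\sum_{u\in S}J(\psi_u;\cA)\le\delta|S|+r^2J(\psi_S;\cA)$$
for every finite $S\subset\ZZ^2$ and every $\sigma$-field $\cA\supset\Pi$, on the system or on an extension.
\end{Lemma}
\proof Let $\cT_r$ be generated by $\Pi$ and the values of $\psi$ on
$$\{(i,j):i\le-r\}\cup\{(0,j):j\le-r\}.$$
These $\sigma$-fields decrease. We claim that their intersection is $\Pi$.

Let $\chi_0$ be the indicator of an event in the intersection. Put $Q=Q_n$, and form $\cP(Q)$ from $\psi$. Taking $r\ge n$ shows that $\chi_Q$ is $\cP(Q)$-measurable. By the symmetry of mutual information,
$$H(\chi_Q|\Pi)\le J(\psi_Q;\cP(Q))+\sum_{u\in Q}H(\chi_u|\Pi,\psi_Q).$$
The first term is $o(n^2)$ by Lemma~\ref{lem:past}. So is the second, because $\chi_0$ is measurable with respect to $\Pi$ and the whole field $\psi$. By Lemma~\ref{lem:past} again, $h(\chi)=0$. This proves the claim.

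By reverse martingale convergence, choose $r$ with $H(\psi_0|\cT_r)\ge H(\psi_0|\Pi)-\delta$. Let $S'$ be the intersection of $S$ with a coset of $(r\ZZ)^2$. The chain rule in lexicographic order gives $H(\psi_{S'}|\Pi)\ge|S'|H(\psi_0|\cT_r)$. Therefore
$$\sum_{u\in S'}H(\psi_u|\cA)\ge H(\psi_{S'}|\cA)\ge|S'|(H(\psi_0|\Pi)-\delta)-J(\psi_S;\cA).$$
Sum over the $r^2$ cosets. \qed

\begin{Lemma}\label{lem:ext}
Let $\Pi'$ be the Pinsker $\sigma$-field of an extension of $\Omega$. Then $\E(\Phi|\Pi')=\E(\Phi|\Pi)$ for all $\Phi\in L^1(\Omega)$.
\end{Lemma}
\proof We may assume that $\Phi=Z_0$ is finite-valued. Lemma~\ref{lem:past}, applied in both systems, gives $J(Z_{Q_n};\Pi')=o(n^2)$. Since $J(Z_u;\Pi')$ does not depend on $u$, Lemma~\ref{lem:sparse} shows that it is zero. Now use \eqref{eq:pinsker}. \qed

\begin{Proposition}\label{prop:entropy}
Let $Z$ be a finite-valued complex field, and put $Y_u=Z_u-\E(Z_u|\Pi)$. For a square $B$ put
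$$e_B=\E(Y_B|\cP(B)),\qquad D_B=Y_B-e_B,\qquad V_B=\Cov(Y_B|\cP(B)).$$
For every $\epsilon>0$ there is $n$ such that, for $Q=Q_n$,
$$\E\norm{e_Q}^2\le\epsilon^2n^2,\qquad\E\norm{V_Q-\E(V_Q|\Pi)}_1\le\epsilon^2n^2.$$
\end{Proposition}
\proof Constants $c$ depend only on $\sup|Z|$. By \eqref{eq:pinsker} and Lemma~\ref{lem:sparse}, for each $\delta>0$ there is $c_\delta$ such that
\begin{equation}\label{eq:mean}
\E\norm{\E(Y_S|\cA)}^2\le\delta|S|+c_\delta J(Z_S;\cA)
\end{equation}
for all finite $S$ and all $\cA\supset\Pi$. With Lemma~\ref{lem:past} this gives $\E\norm{e_Q}^2=o(n^2)$.

Write $\cP=\cP(Q)$. For a random vector $y$ put
$$\Lambda(y)=\E(y\otimes y|\cP)-\E(y\otimes y|\Pi).$$
Then $\E\norm{V_Q-\E(V_Q|\Pi)}_1\le\E\norm{\Lambda(Y_Q)}_1+2\E\norm{e_Q}^2$. We estimate $\Lambda(Y_Q)$ by comparing it with a block diagonal operator.

Given $\beta>0$, take $\delta=\beta^2/2$ and choose $\ell$ with $c_\delta(h_\ell-h)\le\beta^2/2$. Let $n$ be a multiple of $\ell$. Tile $Q$ by squares $b_1,\dots,b_p$ of side $\ell$, so that $p=n^2/\ell^2$. Let $\cA_t$ be generated by $\cP$ and $Z_{b_1},\dots,Z_{b_{t-1}}$. By the chain rule and Lemma~\ref{lem:past},
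$$\sum_tJ(Z_{b_t};\cA_t)=n^2h_\ell-H(Z_Q|\cP)=n^2(h_\ell-h).$$
Let $Y'$ be the vector with components $Y_{b_t}-\E(Y_{b_t}|\cA_t)$. By \eqref{eq:mean} we have $\E\norm{Y_Q-Y'}^2\le\beta^2n^2$. Hence
$$\E\norm{\Lambda(Y_Q)-\Lambda(Y')}_1\le2\E\big[\norm{Y_Q-Y'}(\norm{Y_Q}+\norm{Y'})\big]\le c\beta n^2.$$
The components of $Y'$ are martingale differences for a filtration which starts at $\cP$. So $\Lambda(Y')$ is block diagonal. Taking the block diagonal part of an operator does not increase its trace norm. Therefore
$$\E\norm{\Lambda(Y_Q)}_1\le2c\beta n^2+\sum_t\E\norm{\Lambda(Y_{b_t})}_1.$$

By \eqref{eq:pinsker} and Cauchy--Schwarz, the last sum is at most
$$cn^2\Big(p^{-1}\sum_tJ(Z_{b_t};\cP)\Big)^{1/2}.$$
Apply Lemma~\ref{lem:sparse} to the field $\psi_u=Z_{u+Q_\ell}$, with any $\delta'>0$. It bounds the expression in parentheses by $\delta'+r^2\ell^2(h_n-h)$, where $r$ does not depend on $n$. So the sum is $o(n^2)$ as $n\to\infty$ through multiples of $\ell$. Since $\beta$ is arbitrary, the proposition follows. \qed

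\subsection{Completion of the proof of Theorem~\ref{thm:gauss}}
We use Wiener's ergodic theorem. For an action of $\ZZ^2$, the averages of $\Phi\in L^1$ over the squares $Q_N$ converge almost surely, and the limit has mean $\E\Phi$. We apply it both to $T$ and to its restriction to $(n\ZZ)^2$.

Given $0<\epsilon<1$, choose a finite-valued field $Z$ with $\E|X_0-Z_0|^2\le\epsilon^2$. Then choose $n$ by Proposition~\ref{prop:entropy}. Tile the plane by the squares $Q_n+nv$. Let $B_1,\dots,B_m$ be the tiles inside $Q_N$ and strictly above the diagonal, in lexicographic order. They cover all but $O(N)$ sites of the upper triangle.

Let $D_k\in\cH_N$ be obtained by placing $D_{B_k}$ in the tile $B_k$, reflecting, and multiplying entrywise by $w^{(N)}$. This operation is real-linear, of norm at most $\sqrt2$. Let $A$ be the matrix of the field $\E(Z_u|\Pi)$, also multiplied entrywise by $w^{(N)}$. Put $X'=A+\sum D_k$. Then
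$$\norm{\hat X^{(N)}-X'}^2\le4\sum_{u\in Q_N}|X_u-Z_u|^2+4\sum_k\norm{e_{B_k}}^2+O(N).$$
By the ergodic theorem, the upper limit of $N^{-2}\norm{\hat X^{(N)}-X'}^2$ has mean at most $8\epsilon^2$. The same holds for $N^{-2}\E(\norm{\hat X^{(N)}-X'}^2|\Pi)$, because $\Pi$ is invariant.

Apply Proposition~\ref{prop:replace} to $X'$, with $\cG=\Pi$, $\cF_{k-1}=\cP(B_k)$, and $\cF_m$ the full $\sigma$-field. Here $b$ and $r$ do not depend on $N$, and $m\le N^2$. So $|d_k|=O(N^{-3/2})$, and $\sum d_k\to0$ almost surely by Azuma's inequality and the Borel--Cantelli lemma. The second term in the bound for $R$ is $O(N^{-1/2})$. The first is at most
$$CN^{-2}\sum_k\norm{V_{B_k}-\E(V_{B_k}|\Pi)}_1,$$
whose upper limit has mean at most $C\epsilon^2$ by the ergodic theorem. With Lemma~\ref{lem:lip} we conclude that
$$\E\limsup_{N\to\infty}\Delta(\hat X^{(N)}|\Pi)\le C\epsilon.$$
Since $\epsilon$ is arbitrary, the proof is complete. \qed

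\section{An ergodic theorem for tree averages}\label{sec:trees}
This section does not use the preceding ones. We pass to an extension in which functions split into row and column factors. This idea is due to Austin \cite{Aus} and Host \cite{Host}, and was used for pointwise convergence by Donoso and Sun \cite{DS}. We implement it with the cut decomposition of Frieze and Kannan \cite{FK}.

\begin{Proposition}\label{prop:tree}
Let $(V,E)$ be a finite tree with oriented edges, and let $\varphi_e$, $e\in E$, be bounded measurable functions on a system. Then
$$N^{-|V|}\sum_{a\in\{1,\dots,N\}^V}\ \prod_{e=(v,w)\in E}\one_{a_v<a_w}\,\varphi_e\circ T^{(a_v,a_w)}$$
converges almost surely. Suppose that the $\varphi_e$ are measurable with respect to an invariant $\sigma$-field on which each of $T^{(1,0)}$ and $T^{(0,1)}$ is ergodic. Then the limit is unchanged when each $\varphi_e$ is replaced by $\E\varphi_e$.
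\end{Proposition}

\subsection{A decomposition}
For bounded real $\varphi$ put
$$\kappa_n(\varphi)=n^{-2}\max_{x,y\in[-1,1]^n}\sum_{(a,b)\in Q_n}x_ay_b\,\varphi\circ T^{(a,b)},\qquad\kappa(\varphi)=\inf_n\E\kappa_n(\varphi).$$
Tiling $Q_N$ by translates of $Q_n$ and using the ergodic theorem, we get
\begin{equation}\label{eq:cut}
\E\limsup_{N\to\infty}\kappa_N(\varphi)\le\kappa(\varphi).
\end{equation}
Call a function \emph{split} if it is the product of a bounded $T^{(0,1)}$-invariant function and a bounded $T^{(1,0)}$-invariant function.

\begin{Lemma}\label{lem:split}
For each $\epsilon>0$ there is an extension on which $\varphi$ is a finite sum of split functions plus a bounded function $\varphi'$ with $\kappa(\varphi')\le\epsilon$.
\end{Lemma}
\proof Suppose $\kappa(\varphi)>\epsilon$. For each $n$ choose measurable maximizers $x(\omega),y(\omega)\in\{\pm1\}^n$ for $\kappa_n(\varphi)$, and extend them by $1$ to $\ZZ$. Let $(a,b)$ act on $\Omega\times\{\pm1\}^\ZZ\times\{\pm1\}^\ZZ$ by
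$$(\omega,x,y)\mapsto(T^{(a,b)}\omega,\ x_{\cdot+a},\ y_{\cdot+b}).$$
Let $\lambda_n$ be the average over $Q_n$ of the translates of the law of $(\omega,x(\omega),y(\omega))$. Its first marginal is the given measure on $\Omega$. Each generator moves it by $O(1/n)$ in total variation. Moreover $\int\varphi\,x_0y_0\,d\lambda_n=\E\kappa_n(\varphi)>\epsilon$.

The first marginal is fixed and the other factors are compact. So a subsequence of the $\lambda_n$ converges against all products of a bounded measurable function of $\omega$ and a continuous function of $(x,y)$. The limit defines an extension on which $x_0y_0$ is split and $\E\varphi x_0y_0\ge\epsilon$. There
$$\E(\varphi-\epsilon x_0y_0)^2\le\E\varphi^2-\epsilon^2.$$
Repeat with $\varphi-\epsilon x_0y_0$ in place of $\varphi$. The process stops after finitely many steps. \qed

\subsection{Proof of Proposition~\ref{prop:tree}}
We may take the $\varphi_e$ real. The subset of $[0,1]^V$ defined by the order constraints can be approximated from inside and outside by finite unions of boxes. So it suffices to treat averages in which the factors $\one_{a_v<a_w}$ are removed and each $a_v/N$ is restricted to an interval $I_v$.

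We induct on the number of $\varphi_e$ which are not split, for all systems at once. If $\varphi=xy$ is split, then
$$\varphi\circ T^{(a,b)}=(x\circ T^{(a,a)})(y\circ T^{(b,b)}).$$
So if all $\varphi_e$ are split, the average is a product over $V$ of Birkhoff averages for $T^{(1,1)}$, and it converges.

Otherwise apply Lemma~\ref{lem:split} to a function $\varphi_e$ which is not split, say with $e=(v,w)$. The averages coming from the split summands converge by induction. In the remaining average, fix all indices except $a_v$ and $a_w$. The other factors then form a function of $a_v$ times a function of $a_w$. So this average is bounded by $c\,\kappa_N(\varphi')$, where $c=\prod_{e'\ne e}\norm{\varphi_{e'}}_\infty$. By \eqref{eq:cut}, the difference between the upper and lower limits of the original average has mean at most $2c\epsilon$. Hence it is zero almost surely.

For the second assertion, remove leaves one at a time. Up to exchanging the two coordinates, it suffices to show that
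$$N^{-2}\sum_{a=1}^N\Big|\sum_{b\in NI}(\varphi-\E\varphi)\circ T^{(a,b)}\Big|\to0\quad\mbox{almost surely}.$$
Replacing $\varphi$ by $\varphi_t=t^{-1}\sum_{b=1}^t\varphi\circ T^{(0,b)}$ changes this expression by $O(t/N)$. So its upper limit has mean at most $\E|\varphi_t-\E\varphi|$. This tends to zero with $1/t$ by the mean ergodic theorem. \qed

\section{The main limit calculation}\label{sec:limit}
Assume that $\E(X_0|\Pi)=0$. We prove Theorem~\ref{thm:limit} and the implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:lln}.

A mask is measurable with respect to the Pinsker $\sigma$-field of its extension. So by Lemma~\ref{lem:ext} the field $\sigma X$ again satisfies (a), and we may take $\sigma\equiv1$. By Theorem~\ref{thm:gauss} it is enough to study $\nu(X^{(N)}|\Pi)$.

\subsection{Approximation by covariances of finite range}
Given $0<\epsilon<1$, choose a finite-valued $Z$ with $\E|X_0-Z_0|^2\le\epsilon^2$. Take $Y$ and $n$ as in Proposition~\ref{prop:entropy}. By (a) we have $\E|X_0-Y_0|^2\le\epsilon^2$.

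Let $\theta$ be an independent uniform element of $(\ZZ/n\ZZ)^2$. Define $W$ by putting $W_B=D_B$ on each tile $B$ of the tiling $Q_n+\theta+(n\ZZ)^2$. This is a bounded field on the extension with action $(\omega,\theta)\mapsto(T^u\omega,\theta-u)$. We continue to write $\Pi$ for the Pinsker $\sigma$-field of the \emph{original} system. For each $\theta$ the $D_B$ are martingale differences. Therefore
$$\E|X_0-W_0|^2\le4\epsilon^2,\qquad\E(W_u|\Pi)=0,\qquad\E(W_u\otimes W_v|\Pi)=0\mbox{ if }|u-v|_\infty\ge n.$$
By Lemma~\ref{lem:lip} and the ergodic theorem,
\begin{equation}\label{eq:XW}
\E\limsup_{N\to\infty}|g(X^{(N)}|\Pi)-g(W^{(N)}|\Pi)|\le C\epsilon.
\end{equation}
The same bound holds with the trivial $\sigma$-field in place of $\Pi$.

\subsection{The moments of $\nu(W^{(N)}|\Pi)$}
The counting here follows \cite[\S4]{AZ}. Odd moments vanish. By Wick's formula, the moment of order $2k$ is $N^{-k-1}$ times a sum. The sum runs over labelings of the corners of a $2k$-gon by indices in $\{1,\dots,N\}$, and over pairings of its sides. Each term is the product of the $k$ conditional covariances of paired entries.

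These covariances are bounded. Each vanishes unless the ends of the two sides can be matched so that matched indices differ by less than $n$. Choosing such a matching for every pair glues the boundary of the polygon into a connected graph with $k$ edges. The indices at any one vertex are within $2kn$ of each other. So a gluing with $j$ vertices accounts for $O(N^j)$ terms.

We have $j\le k+1$, with equality only if the graph is a tree. In that case the pairing is noncrossing and each edge is traversed once in each direction. There are at most $4^k$ such gluings. Up to $O(N^k)$ terms, we may keep only these, and require that the indices at different vertices be more than $10kn$ apart and that far from $1$ and $N$.

Fix a tree. Let $a_v$ be the index at the first corner belonging to the vertex $v$, and write every other index at $v$ as $a_v$ plus an offset. At most $(2n)^{2k}$ choices of offsets contribute. Fix the offsets too. If $\{v,w\}$ is an edge and $a_v<a_w$, the covariance attached to it is $\varphi\circ T^{(a_v,a_w)}$. Here $\varphi=\E(W_u\overline W_{u'}|\Pi)$ for sites $u,u'$ determined by the offsets and the orientation.

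Summing over orientations, we find that the moment equals, up to $O(1/N)$, a finite sum of the averages in Proposition~\ref{prop:tree}. So it converges almost surely, and its limit is at most $(4n\sup|W|)^{2k}$. Hence $\nu(W^{(N)}|\Pi)$ converges weakly almost surely.

By \eqref{eq:XW}, the sequence $g(X^{(N)}|\Pi)$ is almost surely Cauchy for every $z$. Together with tightness, this proves (a)$\Rightarrow$(b). \qed

\subsection{Proof of Theorem~\ref{thm:limit}}
The field $W$ has a spectral density $f_W$ which is a trigonometric polynomial. By the spectral theorem, the spectral measures of $X$ and $W$ differ in total variation by at most
$$\norm{X_0-W_0}_{L^2}(\norm{X_0}_{L^2}+\norm{W_0}_{L^2})=O(\epsilon).$$
So $X$ has a spectral density $f$, and $\norm{f-f_W}_{L^1}=O(\epsilon)$. (The existence of $f$ is classical for such fields.) Let $s$ and $s_W$ be the associated kernels.

We claim that $\nu(W^{(N)})\to\mu_{s_W}$. We may assume $f_W\ne0$. Divide $[0,1]$ into $q\ge2$ equal intervals. In the Gaussian matrix with the covariance of $W^{(N)}$, set to zero the entries $(i,j)$ for which $i/N$ and $j/N$ lie in the same interval. The result satisfies the hypotheses of \S\ref{sub:AZ}. Its kernel is $s_W$ multiplied by the indicator that $x$ and $y$ lie in different intervals. Letting $N\to\infty$ and then $q\to\infty$, we obtain the claim from Lemma~\ref{lem:lip} and \eqref{eq:stab}.

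Now let $\epsilon\to0$. By \eqref{eq:stab} and the unconditional form of \eqref{eq:XW}, we get $\nu(X^{(N)})\to\mu_s$. Under (II) we have $\nu(X^{(N)}|\Pi)=\nu(X^{(N)})$, and the proof is finished.

Under (I), note that the moments of $\nu(W^{(N)})$ are given by the same tree averages as those of $\nu(W^{(N)}|\Pi)$, with each $\varphi$ replaced by $\E\varphi$. By Proposition~\ref{prop:tree} the limits agree. So $\nu(W^{(N)}|\Pi)\to\mu_{s_W}$ almost surely, and \eqref{eq:XW} and \eqref{eq:stab} give the result. \qed

\section{Completion of the proof of Theorem~\ref{thm:lln}}\label{sec:converse}
Clearly (b) implies (c). We show that (c) fails if (a) does. The mask is built from a field which has low rank at some scales and consists of independent blocks at others.

\subsection{A field of signs with entropy zero}
Put $p_0=2$ and $p_{k+1}=p_k^3$. We define random $p_k$-by-$p_k$ arrays of signs $\tau_k$. The entries of $\tau_0$ are independent and fair. The array $\tau_{k+1}$ consists of $p_k^2$-by-$p_k^2$ blocks of side $p_k$, chosen as follows.
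\begin{itemize}
\item For even $k$, the blocks are independent copies of $\tau_k$.
\item For odd $k$, the block in position $(a,b)$ is $x_ay_b\tau_k$. Here a single copy of $\tau_k$ is used, and the $x_a,y_b$ are further independent fair signs.
\end{itemize}
By induction, $\tau_k$ has a symmetric law and orthonormal entries, and each block of $\tau_{k+1}$ has the law of $\tau_k$.

Tile the plane by independent copies of $\tau_k$ and shift uniformly at random. This gives a stationary field $U^k$. For $j\ge k$, the laws of $U^j$ and $U^k$ on $Q_N$ are within total variation distance $2N/p_k$. So $U^k$ converges in law to a stationary field $U$ of orthonormal fair signs.

Take $N=N_k=p_k^2$. With probability $1-O(1/p_k)$, the array $U_{Q_N}$ can be coupled to agree with a window in $\tau_{k+1}$. Thus, outside an event of probability $O(1/p_k)$, the following hold.
\begin{enumerate}
\item[(O)] For odd $k$, the array $U_{Q_N}$ has rank at most $p_k$, and it lies in a fixed set of at most $p_k^22^{p_k^2}4^{p_k+1}$ arrays.
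\item[(E)] For even $k$, it agrees with a window in a randomly shifted tiling by independent copies of $\tau_k$.
\end{enumerate}
By (O), $H(U_{Q_N})=O(p_k^2+N^2/p_k)=o(N^2)$ along odd $k$. So $h(U)=0$.

\subsection{Failure of convergence}
Suppose that $\E(\Re X_0|\Pi)$ is not identically zero; the imaginary part is handled in the same way. Let $\sigma'_u$ be the sign of $\E(\Re X_u|\Pi)$, taken to be $1$ at zero. Put $X'=\sigma'X$. Then $\alpha=\E X'_0\ne0$. Take $U$ independent of the given system. The field $\sigma=U\sigma'$ is a mask, and $\sigma X=UX'$. For $R>0$ put
$$\Theta_R(M)=\Big(\int\min(x^2,R^2)\,L(M)(dx)\Big)^{1/2}.$$
If (c) held, then $\E\Theta_R((UX')^{(N)})^2$ would converge for every $R$.

\subsubsection{Odd scales}
Write $UX'=U(X'-\alpha)+\alpha U$. Cut $(\alpha U)^{(N)}$ into $q$-by-$q$ blocks of nearly equal size. The diagonal blocks have total squared norm at most $|\alpha|^2N^2/q+O(N)$. By (O), with probability tending to one the remaining blocks form a matrix of rank at most $q^2p_k=o(N)$. By interlacing, removing it changes $\Theta_R^2$ by $o(1)$. Now use $\Theta_R(M)\le\norm M/N$ and let $q\to\infty$. For every $R$ we obtain
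\begin{equation}\label{eq:odd}
\limsup_{k\ \mathrm{odd}}\E\Theta_R((UX')^{(N_k)})^2\le\E|X'_0-\alpha|^2=\E|X_0|^2-|\alpha|^2.
\end{equation}

\subsubsection{Even scales}
Since $\Theta_R$ is bounded, we may replace $U$ by the tiling in (E). Put $X''=X'\one_{|X'|\le b}$ and $M=(UX'')^{(N)}$. Then $N^{-2}\E\norm M^2\to\E|X''_0|^2$.

Condition on $X$ and on the shift of the tiling, and expand $\trace M^4$. A term has zero mean unless its four sites in the upper triangle coincide in pairs, or all lie in one tile. There are $O(N^3)$ terms of the first kind. There are $O((N/p_k)^2p_k^4)=O(N^3)$ of the second. So the fourth moment of $L(M)$ has mean at most $C_0b^4$, with $C_0$ absolute. Hence
$$\liminf_{k\ \mathrm{even}}\E\Theta_R(M)^2\ge\E|X''_0|^2-C_0b^4/R^2.$$
By the Hoffman--Wielandt inequality, $\Theta_R(M)$ and $\Theta_R((UX')^{(N)})$ differ in $L^2$ by at most $\norm{X'_0-X''_0}_{L^2}$. Choose $b$ large, and then $R$ large. We obtain
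$$\liminf_{k\ \mathrm{even}}\E\Theta_R((UX')^{(N_k)})^2>\E|X_0|^2-|\alpha|^2.$$
Comparison with \eqref{eq:odd} shows that (c) fails. The proof of Theorem~\ref{thm:lln} is complete. \qed

\subsection{Remark}
By (E) and the weak law of large numbers, the average over $Q_{N_k}$ of any local function of $U$ tends in probability to its mean along even $k$. So $U$ is ergodic. Taking $X\equiv1$ above shows that $L(U^{(N)})$ does not converge, even in law. This is the example announced in the introduction.

\end{document}
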